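\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\newcommand{\sZ}{\mathsf Z}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

\title{A Fredholm criterion at indicial weights for elliptic operators of any order}
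\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose an operator on a manifold with cylindrical ends is Fredholm at two exponential weights. For every pair of weights strictly between them, we give a necessary and sufficient condition for the operator to be Fredholm in the graph norm, and we compute the index. No limit operator or rate of convergence is assumed. For polynomial refinements of an indicial weight we then determine the exceptional exponents. This extends a theorem of Y.~Wang to all orders, all indicial roots and all $p>1$, removes the smallness of the $1/t$ term, and answers his question on the critical exponent. The main tool is a Hardy inequality with matrix weights.
\end{abstract}

\section{Introduction}
\subsection{The theory}

On a manifold with cylindrical ends, an asymptotically translation-invariant elliptic operator is Fredholm at the weight $e^{-\beta t}$ exactly when $\beta$ avoids the discrete set of indicial weights \cite{Kon,LM,MP}. Wang \cite[Theorem 1.4]{W} recovered the Fredholm property at indicial weights by inserting a factor $t^b$ and using graph norms. His operators have order one or two and are diagonalized at infinity by a self-adjoint operator on the cross-section. He assumes that $p\ge2$, that $b\neq1-\frac1p$, that $\beta$ is not ``super-indicial'', and that the perturbation is at most $\delta/t$ on the indicial modes, with $\delta$ small depending on $b$. We replace these restrictions by necessary and sufficient conditions.

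Let $N$ be the union of a compact piece $N_0$ and a cylinder $Y\times[1,\infty)$, where $Y$ is closed and possibly disconnected. The cylinder coordinate $t$ is extended smoothly to $N$, with $t\le1$ on $N_0$. Let $E,F$ be Hermitian bundles, pulled back from $Y$ on the cylinder. Put $S_1=\{t<2\}$ and $S_n=Y\times(n-1,n+1)$ for $n\ge2$.

\begin{Def}\label{def:spaces}
Fix integers $m\ge1$, $k\ge0$, and numbers $1<p\le\infty$, $0<\alpha<1$. For sections $u$ of $E$ and $f$ of $F$, let $|u|_n$ and $\|f\|_n$ be the norms in
\[
W^{k+m,p}(S_n),\ W^{k,p}(S_n)\quad\text{if }p<\infty;\qquad C^{k+m,\alpha}(S_n),\ C^{k,\alpha}(S_n)\quad\text{if }p=\infty .
\]
A \emph{weight} is a positive sequence $w$. The spaces $\X_w$ and $\Y_w$ are normed by the $\ell^p$ norms of $w(n)|u|_n$ and $w(n)\|f\|_n$. For $w(n)=e^{-\mu n}$ we write $\X^\mu$, $\Y^\mu$. We say that $w$ \emph{lies between} $\beta_-<\beta_+$ if, for some $C,\eta>0$,
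\begin{equation}\label{eq:between}
C^{-1}e^{(\beta_-+\eta)(n-j)}\le w(j)/w(n)\le Ce^{(\beta_+-\eta)(n-j)}\qquad(n\ge j).
\end{equation}
\end{Def}

Thus $p=\infty$ always denotes the Schauder theory.

\begin{Def}\label{def:local}
A linear operator $P$ is \emph{local} if $\|Pu\|_n\le C|u|_n$ for all $u$ and $n$, and if $Pu$ vanishes on a slab $Y\times(a,a')$ whenever $u$ does. We write $P_\mu$ for $P:\X^\mu\to\Y^\mu$. Given $\beta_-<\beta_+$, a \emph{central space} is a complement $\V$ of $\mathcal S\cap\X^{\beta_-}$ in
\[
\mathcal S=\{u\in\X^{\beta_+}:Pu\text{ has compact support}\}.
\]
\end{Def}

For weights $w_1\le Cw_2$, we give $\D=\{u\in\X_{w_1}:Pu\in\Y_{w_2}\}$ the graph norm and study
\begin{equation}\label{eq:P}
P:\D\longrightarrow\Y_{w_2}.
\end{equation}

\begin{thm}\label{thm:A}
Let $P$ be local, and suppose $P_{\beta_-}$ and $P_{\beta_+}$ are Fredholm. Any central space $\V$ has dimension $d=\ind P_{\beta_+}-\ind P_{\beta_-}$, and there is an $n_0$ such that $|\cdot|_n$ is a norm on $\V$ for $n\ge n_0$.

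Let $w_1\le Cw_2$ lie between $\beta_-$ and $\beta_+$, and let $\Pi$ be any projection of $\V$ onto $\V_1=\V\cap\X_{w_1}$. For $n,j\ge n_0$ put
\[
\Gamma_{nj}=\begin{cases}\Pi,&j\le n,\\ \Pi-1,&j>n,\end{cases}\qquad
g(n,j)=\frac{w_1(n)}{w_2(j)}\sup_{0\ne\phi\in\V}\frac{|\Gamma_{nj}\phi|_n}{|\phi|_j}.
\]
Then \eqref{eq:P} is Fredholm if and only if, with $\frac1p+\frac1{p'}=1$,
\begin{equation}\label{eq:M}
\sup_{r\ge n_0}\Big\{\big\|\,\|g(n,j)\|_{\ell^{p'}(n_0\le j\le r)}\big\|_{\ell^p(n\ge r)}
+\big\|\,\|g(n,j)\|_{\ell^{p'}(j>r)}\big\|_{\ell^p(n_0\le n\le r)}\Big\}<\infty .
\end{equation}
If \eqref{eq:M} holds, the index is $\ind P_{\beta_-}+\dim\V_1$. If it fails, the range is not closed.
\end{thm}

So the growth of a $d$-dimensional space of solutions decides the question for every pair of weights. For polynomial weights the answer can be made explicit.

\begin{Def}\label{def:model}
An \emph{elliptic operator} is a smooth elliptic differential operator of order $m$. On the cylinder we also allow terms $G(t)\partial_t^j$, with $j<m$ and $G(t)$ a smooth family of smoothing operators on $Y$.

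Let $P^0=\mathcal P(\partial_t)$ be a translation-invariant elliptic operator on $Y\times\R$. A real number $\beta$ is \emph{indicial} if $\mathcal P(z)^{-1}$ has poles $z_1,\dots,z_q$ on the line $\re z=\beta$. Let $\kappa$ be their largest order, and put $L_i=\lim_{z\to z_i}(z-z_i)^\kappa\mathcal P(z)^{-1}$. Let $\HH$ be the space of solutions of $P^0\psi=0$ of the form $\sum_ie^{z_it}\psi_i(t,y)$ with $\psi_i$ polynomial in $t$, and let $\deg\psi=\max_i\deg\psi_i$. Fix $\epsilon>0$ so that no other point of $[\beta-\epsilon,\beta+\epsilon]$ is indicial.

Write $R=P^0-P$ on the cylinder. We call $P$ \emph{$\beta$-asymptotic} to $P^0$ if $\|Ru\|_n\le\delta_0|u|_n$ for all $u$ and all large $n$. Here $\delta_0>0$ is fixed in Section \ref{sec:red}, and depends only on $P^0,\beta,\epsilon$ and the local norms. Finally, let
\[
K=\limsup_{n\to\infty}\ n^\kappa\sup_{0\ne\psi\in\HH}\|R\psi\|_n/|\psi|_n .
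\]
\end{Def}

Theorem \ref{thm:A} applies to every $\beta$-asymptotic elliptic operator, with $\beta_\pm=\beta\pm\epsilon$, even when $K=\infty$ (Corollary \ref{cor:ode}). If the coefficients of $R$ and their derivatives are $O(t^{-\kappa})$, then $P$ is $\beta$-asymptotic and $K<\infty$.

\begin{thm}\label{thm:B}
Let $\beta$ be indicial, and let $P$ be elliptic and $\beta$-asymptotic to $P^0$, with $K<\infty$. For $b\in\R$ take
\[
w_1(n)=e^{-\beta n}n^{b-\kappa},\qquad w_2(n)=e^{-\beta n}n^b.
\]
Then $\D$ consists of the $u\in\X_{w_1}$ with $P^0u\in\Y_{w_2}$ on the cylinder, and the following hold.
\begin{enumerate}
\item[(i)] There is a set $\Sigma\subset\R$, a nonempty union of at most $\dim\HH$ compact intervals (possibly points), such that \eqref{eq:P} is Fredholm if and only if $b+\frac1p\notin\Sigma$. The set $\Sigma$ is the same for all $k,p,\alpha$ for which the hypotheses hold.
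\item[(ii)] If $K=0$, then $\Sigma=\{1,\dots,\kappa\}$. If $b+\frac1p\notin\{1,\dots,\kappa\}$ and $K$ is small enough depending on $b$, then \eqref{eq:P} is Fredholm of index
\[
\ind P_{\beta-\epsilon}+\dim\{\psi\in\HH:\deg\psi<\kappa-b-\tfrac1p\}.
\]
\item[(iii)] Suppose $\|(t^\kappa R-R^1)u\|_n\le o(1)|u|_n$ for a translation-invariant operator $R^1=\mathcal R^1(\partial_t)$. Then
\[
\Sigma=\Big\{\re\nu:\ (1-\nu)(2-\nu)\cdots(\kappa-\nu)\in\bigcup_i\operatorname{Spec}\big(L_i\mathcal R^1(z_i)|_{\Ran L_i}\big)\Big\}.
\]
\end{enumerate}
\end{thm}

At a non-indicial $\beta$ one has $\V=0$, and \eqref{eq:M} is void.

\begin{rmk}\label{rmk:W}
Wang's theorem is the case $\kappa=1$, $K$ small, of (ii), for his class of operators. His spaces have a further exponent $\gamma$, which must equal $b$ for a general operator of that class to act between them; see the Appendix. For his model $\partial_t^2-a_1\partial_t-B$, the super-indicial weight $a_1/2$ is now covered. There $\kappa=2$ if $-a_1^2/4\in\operatorname{Spec}B$, and $\kappa=1$ otherwise.
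\end{rmk}

\begin{rmk}
In \cite[Remark 1.8]{W} it is left open whether the Fredholm property must fail at $b=1-\frac1p$. It need not. For $P=\partial_t-B-c/t$ on the cylinder, with $B$ self-adjoint and $c$ real, (iii) gives $\Sigma=\{1-c\}$. For small $c\neq0$ this operator satisfies Wang's hypotheses and is Fredholm at $b=1-\frac1p$. By (ii), the property does fail there for every perturbation that is $o(1/t)$.
\end{rmk}

\begin{rmk}
Both uses of $\kappa$ in Theorem \ref{thm:B} are optimal. A smaller loss between $w_2$ and $w_1$ never works. If the decay $t^{-\kappa}$ is relaxed by any factor tending to infinity, then all polynomial weights can fail. See Proposition \ref{prop:sharp}.
\end{rmk}

Two other works are close to this one. Jaramillo, Scheel and Wu \cite[Section 3]{JSW} found the exceptional set $b\in\{\frac12,\dots,\kappa-\frac12\}$ for $p=2$, for translation-invariant operators having one root with a one-dimensional kernel. They also treat periodic operators, and their operators may be nonlocal in $t$. Kozlov and Maz'ya \cite{KM} prove two-weight $L^2$ estimates for perturbations of constant-coefficient operator equations, and reduce such equations to finite-dimensional systems; see also Mielke \cite{Mi}. Proposition \ref{prop:red} is a version of that reduction, and we claim no novelty for it. The link between Fredholm operators and exponential dichotomies is due to Palmer \cite{Pal}.

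When $d=1$, condition \eqref{eq:M} is Muckenhoupt's condition for Hardy's inequality \cite{Mu}. For $d>1$ we need Lemma \ref{lem:Hardy}, which we have not found in the literature. Its time-invariant $L^2$ analogue is the bound on a transfer function by its Hankel singular values \cite{Gl}. Rychkov \cite{Ry} treats kernels polynomial in one variable, in $L^2$ and under a doubling condition.

\subsection{A simple application}

The next result extends the mechanism of \cite[Corollary 1.9]{W} to systems of any order with degenerate roots. For slowly converging solutions in geometry, see \cite{AS}.

\begin{cor}\label{cor:app}
Let $\Phi$ be a smooth translation-invariant nonlinear differential operator of order $m$ with $\Phi(0)=0$. Suppose its linearization $P^0$ at $0$ is elliptic and $0$ is indicial. There is a $\delta_1>0$ such that every solution of $\Phi(u)=0$ on $Y\times[1,\infty)$ with
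\[
\limsup_{n\to\infty}n^\kappa|u|_{C^{m,\alpha}(S_n)}\le\delta_1
\]
satisfies $|u|_{C^{m,\alpha}(S_n)}=O(e^{-\epsilon n})$. The exponent $\kappa$ cannot be lowered.
\end{cor}

\noindent\textbf{Organization:} Section \ref{sec:prep} collects the tools. Section \ref{sec:inv} constructs the local inverses and proves Theorem \ref{thm:A}. Section \ref{sec:red} proves Theorem \ref{thm:B}, apart from the index formula, which is in Section \ref{sec:index} together with optimality. Section \ref{sec:app} proves Corollary \ref{cor:app}. The Appendix contains the Hardy inequality and the comparison with \cite{W}.

\section{Preparation}\label{sec:prep}

Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,-\frac14]$ and $\chi=1$ on $[\frac14,\infty)$. Put $\chi_s=\chi(t-s)$. Let $\Y_c$ denote the compactly supported elements of $\Y^0$.

Consider a finite block matrix $T=(T_{nj})$, where $T_{nj}:E_j\to E_n'$ are maps of finite-dimensional normed spaces. Let $\|T\|$ be its norm from $\ell^p(E_j)$ to $\ell^p(E'_n)$. Let $[T]$ be the mixed norm of the numbers $\|T_{nj}\|$, taken first in $\ell^{p'}$ over $j$ and then in $\ell^p$ over $n$.

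\begin{lem}[Hardy's inequality with matrix weights]\label{lem:Hardy}\leavevmode
\begin{enumerate}
\item[(a)] If $T$ has rank at most $d$, then $\|T\|\le[T]\le d\|T\|$.
\item[(b)] Suppose $T_{nj}=0$ for $j\ge n$, and each corner $T^r=(T_{nj})_{j\le r<n}$ has rank at most $d$. Then
\[
\|T\|\le C_p\,d\,\max_r\|T^r\|,\qquad C_p=\frac{2\pi}{\sin(\pi/p)}\ \ (p<\infty),\quad C_\infty=1 .
\]
\end{enumerate}
\end{lem}

The proof is in the Appendix. We also use two classical results. On $Y\times\R$ the strips are indexed by $\mathbb Z$.

\begin{fact}[\cite{Kon,MP,LM,KM}]\label{fact:model}
The family $\mathcal P(z)^{-1}$ is meromorphic, with principal parts of finite rank and finitely many poles in each vertical strip. If $\mu$ is not indicial, then $P^0:\X^\mu\to\Y^\mu$ is an isomorphism on $Y\times\R$. For compactly supported $f$, the inverse at $\beta+\epsilon$ minus the inverse at $\beta-\epsilon$ is
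\[
\Theta^0f=\sum_i\operatorname{Res}_{z_i}e^{zt}\mathcal P(z)^{-1}\hat f(z)\in\HH,\qquad \hat f(z)=\int e^{-zt}f\,dt .
\]
\end{fact}

The smoothing terms in Definition \ref{def:model} are of lower order, both in the local estimates and in the estimates with parameter $z$. They therefore do not affect this fact.

\begin{fact}[\cite{MS,Cop,SS,KR}]\label{fact:dich}
Let $\mathcal A(s)$ be a bounded continuous $l\times l$ matrix function on a half-line, $l\ge1$. Its \emph{dichotomy spectrum} is the set of real $\lambda$ for which $\dot x=(\mathcal A-\lambda)x$ has no exponential dichotomy. This is a nonempty union of at most $l$ compact intervals. It is unchanged by adding a term that tends to $0$, and by bounded changes of variable with bounded inverse. For constant $\mathcal A$ it consists of the real parts of the eigenvalues. For $1<p\le\infty$, a number $\lambda$ lies outside it if and only if $\dot x=\mathcal Ax+h$ has a solution in $e^{\lambda s}L^p$ for every $h\in e^{\lambda s}L^p$.
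\end{fact}

\begin{rmk}\label{rmk:onto}
Consider $\partial_t-\mathcal A(t)$ on a half-line, between weighted $L^p$ spaces, with its maximal domain. Its kernel has finite dimension, and it is onto as soon as its range is closed. Indeed, the range contains all compactly supported functions, by integration from infinity. If the range is closed, the truncations of any $h$ have a bounded family of preimages. Their initial values converge along a subsequence, and Fatou's lemma gives a preimage of $h$. For these operators, ``Fredholm'' and ``onto'' are therefore equivalent.
\end{rmk}

\section{The local inverses and proof of Theorem \ref{thm:A}}\label{sec:inv}

We assume the hypotheses of Theorem \ref{thm:A}, and write $\X^\pm,\Y^\pm$ for $\X^{\beta_\pm},\Y^{\beta_\pm}$. By \eqref{eq:between}, $\X^-\subset\D\subset\X^+$. Since $P\X^-$ has finite codimension in $\Y^-$, there is a finite-dimensional $\F\subset\Y_c$ with $\Y_c\subset P\X^-+\F$.

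\begin{lem}\label{lem:closed}
We have $\Y^\pm=P\X^\pm+\F$. If $P\D$ is closed, then $\Y_{w_2}=P\D+\F$.
\end{lem}

\begin{proof}
On $S_n$, multiplication by $e^{\tau(t-n)}$ differs from the identity by $O(\tau)$. Hence $e^{-\mu t}Pe^{\mu t}:\X^0\to\Y^0$ is norm-continuous in $\mu$, and $P_\mu$ is Fredholm for $\mu$ near $\beta_\pm$.

Suppose $P\D$ is closed, and fix such a $\mu>\beta_+$. For $f\in\Y_{w_2}$, the truncations $f_l=(1-\chi_l)f$ are bounded in $\Y_{w_2}$ and converge to $f$ in $\Y^\mu$. They lie in the closed space $P\D+\F$. By the open mapping theorem, $f_l=Pu_l+h_l$ with $(u_l,h_l)$ bounded in $\D\oplus\F$.

Along a subsequence, $h_l\to h$. Then $u_l$ is bounded in $\X^\mu$ and $Pu_l$ converges in $\Y^\mu$. As $P_\mu$ is Fredholm, a further subsequence converges in $\X^\mu$ to some $u$. Fatou's lemma gives $u\in\X_{w_1}$, and $Pu=f-h$.

The same argument applies to $P:\X^\pm\to\Y^\pm$, with $\mu$ slightly larger than $\beta_\pm$.
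\end{proof}

Put $\K_\pm=\{u\in\X^\pm:Pu\in\F\}$. By the lemma, $\dim\K_\pm=\ind P_{\beta_\pm}+\dim\F$. Also $\mathcal S=\K_++(\mathcal S\cap\X^-)$, because $\Y_c\subset P\X^-+\F$. Hence $\V\cong\K_+/\K_-$ has dimension $d$. Enlarge $\F$ to contain $P\V$. Then
\[
\K_+=\K_-\oplus\V .
\]

Choose an integer $T$ so that the elements of $\F$ are supported in $\{t<T\}$ and restriction to $\{t<T\}$ is injective on $\K_+$. By the Hahn--Banach theorem there is a bounded projection $\ell:\X^+\to\K_+$ such that $\ell u$ depends only on this restriction of $u$. Let $\ell_-$ be its $\K_-$ component, and let $n_0\ge T+3$.

Define $Q_\pm:\Y^\pm\to\X^\pm$ by
\[
PQ_\pm f-f\in\F,\qquad \ell Q_+f=0,\qquad \ell_-Q_-f=0 .
\]
These operators are well defined, and bounded by the closed graph theorem. For $f\in\Y_c$, the difference $\Theta f=Q_+f-Q_-f$ lies in $\K_+$ and is killed by $\ell_-$. So $\Theta f\in\V$.

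\begin{lem}\label{lem:local}
Let $j\ge n_0$. The constants below are independent of $j$ and $n$.
\begin{enumerate}
\item[(a)] If $f$ is supported in $|t-j|\le\frac34$, then $|\Theta f|_j\le C\|f\|_j$, and $G_jf=Q_+f-\chi_j\Theta f$ satisfies
\[
w_2(n)|G_jf|_n\le Ce^{-\eta|n-j|}w_2(j)\|f\|_j .
\]
\item[(b)] If $\phi\in\V$, then $f=P(\chi_j\phi)$ is supported in $|t-j|\le\frac14$, and $\|f\|_j\le C|\phi|_j$. Moreover $Q_+f=\chi_j\phi$ and $\Theta f=\phi$.
\item[(c)] $|\cdot|_j$ is a norm on $\V$, and $|\phi|_{j\pm1}\le C|\phi|_j$ for $\phi\in\V$.
\end{enumerate}
\end{lem}

\begin{proof}
For $f$ as in (a), the boundedness of $Q_\pm$ gives
\begin{equation}\label{eq:Q}
|Q_\pm f|_n\le Ce^{\beta_\pm(n-j)}\|f\|_j .
\end{equation}
Taking $n=j$ bounds $\Theta f$. Since $G_jf=(1-\chi_j)Q_+f+\chi_jQ_-f$, we may use the rate $\beta_+$ for $n\le j$ and the rate $\beta_-$ for $n\ge j$. Now (a) follows from \eqref{eq:between}.

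The support and the bound in (b) follow from locality. As $\ell(\chi_j\phi)=0$, we have $Q_+f=\chi_j\phi$. The section $(\chi_j-1)\phi$ has compact support, is mapped by $P$ into $f+\F$, and is killed by $\ell_-$. So it equals $Q_-f$, and $\Theta f=\phi$.

By (b) and \eqref{eq:Q}, $|\phi|_n\le C(e^{\beta_+(n-j)}+e^{\beta_-(n-j)})|\phi|_j$ for all $n$. This proves (c).
\end{proof}

For $i=1,2$, let $\mathcal Z_i$ be the space of sequences $(\theta_n)_{n\ge n_0}$ in $\V$ with $(w_i(n)|\theta_n|_n)\in\ell^p$.

\begin{prop}\label{prop:equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] $P\D$ is closed.
\item[(b)] \eqref{eq:P} is Fredholm.
\item[(c)] $\Y_{w_2}=P\D+\F$.
\item[(d)] For every $\theta\in\mathcal Z_2$ there is a $\phi\in\V$ such that $v_n=\phi+\sum_{j\le n}\theta_j$ belongs to $\mathcal Z_1$.
\end{enumerate}
If they hold, the index is $\ind P_{\beta_-}+\dim\V_1$.
\end{prop}

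\begin{proof}
Lemma \ref{lem:closed} gives (a)$\Rightarrow$(c), and (b)$\Rightarrow$(a) is standard. We have $\{u\in\D:Pu\in\F\}=\K_-\oplus\V_1$. So (c) implies (b), with index $\dim\K_-+\dim\V_1-\dim\F$, as claimed.

For $\theta\in\mathcal Z_2$ put $U=\sum_j\chi_j\theta_j$. By Lemma \ref{lem:local}(c),
\[
|U+\phi-v_n|_n\le C\sum_{|j-n|\le1}|\theta_j|_j .
\]
Since $w_1\le Cw_2$, it follows that
\begin{equation}\label{eq:Uv}
U+\phi\in\X_{w_1}\iff v\in\mathcal Z_1 .
\end{equation}

Assume (d), and let $f\in\Y_{w_2}$. Modulo $\Y_c$ we have $f=\sum_{j\ge n_0}f_j$, where $f_j=(\chi_{j-1/2}-\chi_{j+1/2})f$. The series converges absolutely in $\Y^+$. By Lemma \ref{lem:local}(a), $\theta_j=\Theta f_j$ defines an element of $\mathcal Z_2$, and
\[
Q_+\sum_jf_j=\sum_jG_jf_j+U .
\]
The first sum on the right lies in $\X_{w_2}$ by Young's inequality. By \eqref{eq:Uv}, $Q_+\sum f_j+\phi\in\X_{w_1}$ for some $\phi\in\V$. Its image under $P$ lies in $\sum f_j+\F$. This gives (c).

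Assume (c), and let $\theta\in\mathcal Z_2$. By Lemma \ref{lem:local}(b), $f=PU\in\Y_{w_2}$ and $U=Q_+f\in\X^+$. Choose $u\in\D$ with $Pu-f\in\F$. Then $u-U\in\K_-\oplus\V$, so $U+\phi\in\X_{w_1}$ for some $\phi\in\V$. Now \eqref{eq:Uv} gives (d).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:A}}]
It remains to show that (d) is equivalent to \eqref{eq:M}. For finitely supported $\theta$, put
\[
(\Gamma\theta)_n=\sum_j\Gamma_{nj}\theta_j=(\Pi-1)\sum_j\theta_j+\sum_{j\le n}\theta_j .
\]
We first show that (d) holds if and only if $\Gamma$ is bounded from $\mathcal Z_2$ to $\mathcal Z_1$ on such sequences.

If (d) holds, the condition $\Pi\phi=0$ makes $\phi$ unique, and $\theta\mapsto v$ is bounded by the closed graph theorem. For finitely supported $\theta$ we must have $\phi+\sum\theta_j\in\V_1$, which forces $v=\Gamma\theta$. Conversely, if $\Gamma$ is bounded, apply it to the truncations of $\theta\in\mathcal Z_2$. The values at $n_0$ are bounded, so a subsequence converges termwise. Fatou's lemma gives (d).

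Now apply Lemma \ref{lem:Hardy} to the finite sections of $\Gamma$, with
\[
E_j=(\V,w_2(j)|\cdot|_j),\qquad E'_n=(\V,w_1(n)|\cdot|_n),\qquad \|\Gamma_{nj}\|=g(n,j).
\]
The blocks $\{j\le r\le n\}$ and $\{n\le r<j\}$ factor through $\V$, so they have rank at most $d$. By part (a), condition \eqref{eq:M} says exactly that their norms are uniformly bounded. This is necessary for $\Gamma$ to be bounded. It is also sufficient: it bounds the diagonal of $\Gamma$, and part (b) bounds the strictly lower triangular part. After reversing the order of the indices, part (b) bounds the strictly upper triangular part as well.
\end{proof}

\section{Reduction and proof of Theorem \ref{thm:B}}\label{sec:red}

Conjugating by $e^{\beta t}$, we assume $\beta=0$ from now on. On $Y\times\R$, let $\X_*$ and $\Y_*$ be the spaces with weight $e^{-\epsilon|n|}$. Define
\[
\Lambda u=\Theta^0([P^0,\chi]u)\in\HH,\qquad\text{so that}\quad|\Lambda u|\le C|u|_0 .
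\]

If $u\in\X_*$ and $P^0u=0$, the inverses at $\epsilon$ and $-\epsilon$ send $[P^0,\chi]u$ to $\chi u$ and $(\chi-1)u$. Hence $\Lambda u=u$. Also $P^0:\X_*\to\Y_*$ is onto, by applying these two inverses to $\chi f$ and $(1-\chi)f$. Therefore
\begin{equation}\label{eq:Grushin}
(P^0,\Lambda):\X_*\longrightarrow\Y_*\oplus\HH\quad\text{is an isomorphism.}
\end{equation}

Let $J=\partial_t|_{\HH}$, with semisimple part $\sS$ and nilpotent part $\sN$. The group $e^{t\sS}$ is bounded. The residue formula gives $\sN^\kappa=0$ and
\begin{equation}\label{eq:top}
\sN^{\kappa-1}\Theta^0f=\sum_ie^{z_it}L_i\hat f(z_i),\qquad W:=\Ran\sN^{\kappa-1}=\bigoplus_ie^{z_it}\Ran L_i\ne0 .
\end{equation}

For large $T$ put $\tilde R=\chi_TR$ and $\tilde P=P^0-\tilde R$ on $Y\times\R$. A subscript $s$ on a section or on $\tilde R$ denotes translation: $u_s(t)=u(t+s)$ and $\tilde R_su_s=(\tilde Ru)_s$. We fix $\delta_0$ so small that, by Neumann series,
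\begin{itemize}
\item $\tilde P:\X^{\pm\epsilon}\to\Y^{\pm\epsilon}$ are isomorphisms;
\item \eqref{eq:Grushin} remains an isomorphism with $P^0-\tilde R_s$ in place of $P^0$, with bounds independent of $s$, $T$ and $R$.
\end{itemize}
Let $\tilde\V$ be the kernel of $\tilde P$ in $\X_*$, and put $y_\phi(s)=\Lambda\phi_s$ for $\phi\in\tilde\V$.

\begin{prop}\label{prop:red}
There is a bounded continuous $A(t)\in\operatorname{End}\HH$ such that $\phi\mapsto y_\phi$ is a bijection from $\tilde\V$ onto the solutions of $y'=(J+A(t))y$. Moreover:
\begin{enumerate}
\item[(a)] $|\phi|_n$ and $|y_\phi(t)|$ are uniformly comparable for $|t-n|\le1$.
\item[(b)] If $u\in\X^\epsilon$ and $Pu=0$ for large $t$, there is a unique $\phi\in\tilde\V$ with $\chi_T(u-\phi)\in\X^{-\epsilon}$.
\item[(c)] If $K<\infty$, then $\limsup_{t\to\infty}t^\kappa|A(t)|\le CK$, with $C$ independent of $R$. Under the hypothesis of Theorem \ref{thm:B}(iii), $t^\kappa A(t)y\to\Theta^0(\chi'R^1y)$ for $y\in\HH$.
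\item[(d)] If $K<\infty$, then $\D$ is as described in Theorem \ref{thm:B}.
\end{enumerate}
\end{prop}

\begin{proof}
For each $s$, the map $\phi\mapsto y=y_\phi(s)$ is a bijection onto $\HH$, and
\[
|\phi_s|_{\X_*}\le C|y|\le C'|\phi_s|_0 .
\]
Since $\Theta^0$ commutes with translations, $y_\phi(s)=e^{sJ}\Theta^0([P^0,\chi_s]\phi)$. Differentiate in $s$. The operator $\Theta^0P^0$ kills compactly supported sections, and $P^0\phi=\tilde R\phi$. We obtain
\begin{equation}\label{eq:A}
y'=Jy+\Theta^0(\chi'\tilde R_s\phi_s)=:Jy+A(s)y .
\end{equation}
This proves the first assertion and (a).

For (b), $f=\tilde P(\chi_Tu)$ has compact support. Subtracting from $\chi_Tu$ the solution of $\tilde Pv=f$ in $\X^{-\epsilon}$ leaves an element of $\tilde\V$. If $\phi\in\tilde\V$ and $\chi_T\phi\in\X^{-\epsilon}$, then $\phi\in\X^{-\epsilon}$ on all of $Y\times\R$, so $\phi=0$.

For (c), elements of $\HH$ grow only polynomially, so the definition of $K$ gives
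\begin{equation}\label{eq:Ry}
\|\tilde R_sy\|_{\Y_*}\le C(K+o(1))s^{-\kappa}|y|\qquad(y\in\HH,\ s\to\infty).
\end{equation}
For $y=y_\phi(s)$ we have $\Lambda(\phi_s-y)=0$ and $(P^0-\tilde R_s)(\phi_s-y)=\tilde R_sy$. So $|\phi_s-y|_{\X_*}$ obeys the same bound. Inserting $\phi_s=y+(\phi_s-y)$ in \eqref{eq:A} proves the bound on $A$. Under (iii), the second summand contributes $O(s^{-2\kappa})$, which gives the limit.

For (d), let $u\in\X_{w_1}$ be supported in $\{t>T\}$, and let $P'$ be either $P^0$ or $\tilde P$. Write the translate $u_n$ as $y+u'$, with $y=\Lambda u_n$. Since $\Lambda u'=0$, \eqref{eq:Ry} gives
\[
|u'|_{\X_*}\le C\|(P'u)_n\|_{\Y_*}+Cn^{-\kappa}|u|_n .
\]
Hence
\[
\|\tilde Ru\|_n\le Cn^{-\kappa}|u|_n+C\sum_je^{-\epsilon|n-j|}\|P'u\|_j .
\]
So $\tilde Ru\in\Y_{w_2}$ whenever one of $P^0u$, $\tilde Pu$ lies in $\Y_{w_2}$. Then both do.
\end{proof}

Extend weights to real $t$ as step functions, and let $L^p_w=\{y:wy\in L^p(t_0,\infty)\}$.

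\begin{cor}\label{cor:ode}
Let $P$ be elliptic and $0$-asymptotic to $P^0$. Then $P_{\pm\epsilon}$ are Fredholm, and $\chi_T\tilde\V$ is a central space. For $w_1\le Cw_2$ between $-\epsilon$ and $\epsilon$, the operator \eqref{eq:P} is Fredholm if and only if
\[
y'=(J+A(t))y+h
\]
has a solution in $L^p_{w_1}$ for every $h\in L^p_{w_2}$. The number $\dim\V_1$ is the dimension of the space of solutions in $L^p_{w_1}$ when $h=0$.
\end{cor}

\begin{proof}
Patching the inverse of $\tilde P$ with an interior parametrix, as in \cite[Section 2]{LM}, gives a two-sided parametrix for $P_{\pm\epsilon}$ with compact errors. Proposition \ref{prop:red}(b) identifies the central space.

The choice of $t_0$ is immaterial; take $t_0=n_0-1$. Let $X(t)\phi=y_\phi(t)$ and $y=Xv$. The equation becomes $v'=X^{-1}h$. Put $\theta_j=\int_{j-1}^jX^{-1}h\,dt$. By Proposition \ref{prop:red}(a), both $|\theta_j|_j$ and $|v(t)-v(j)|_j$, for $t\in[j-1,j]$, are at most $C\|h\|_{L^p(j-1,j)}$. Every $\theta\in\mathcal Z_2$ arises in this way, from $h=X\theta_j$ on $(j-1,j)$. So the stated solvability is condition (d) of Proposition \ref{prop:equiv}. The last assertion follows from Proposition \ref{prop:red}(a).
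\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:B}, except for the second assertion of (ii)}]
Replace $y$ by $e^{-t\sS}y$ and $A$ by $e^{-t\sS}Ae^{t\sS}$. This replaces $J$ by $\sN$. Put
\[
s=\log t,\qquad\lambda=\kappa-b-\tfrac1p,\qquad\LL=e^{\lambda s}L^p(ds),
\]
on the half-line $t\ge t_0\ge1$. Then $L^p_{w_1}=\LL$ and $L^p_{w_2}=t^{-\kappa}\LL$. By Corollary \ref{cor:ode} and Remark \ref{rmk:onto}, we must decide when
\[
L=t^\kappa(\partial_t-\sN-A):\ D=\{y\in\LL:t^\kappa(y'-\sN y)\in\LL\}\longrightarrow\LL
\]
is Fredholm.

\emph{Step 1: a right inverse for a reference operator.} Choose a Jordan basis $e_{c,i}$, $0\le i<\kappa_c$, of eigenvectors of $\sS$, with $\sN e_{c,i}=e_{c,i-1}$ and $\sN e_{c,0}=0$. Call the chain $c$ \emph{long} if $\kappa_c=\kappa$, and \emph{short} otherwise. Fix $\sigma\in(0,1)$ with $\lambda-\sigma\notin\mathbb Z$, and define
\[
He_{c,i}=ie_{c,i}\ \text{ on long chains},\qquad He_{c,i}=(i+\sigma)e_{c,i}\ \text{ on short chains}.
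\]
Then $0\le H\le\kappa-1$. Let $\pi_0$ and $\pi_1$ be the spectral projections of $H$ at $0$ and $\kappa-1$. They involve only long chains, and $\Ran\pi_0=W$.

Let $\sZ$ send $e_{c,0}$ to $e_{c,\kappa-1}$ for each long $c$, and send the other basis vectors to $0$. For $a\in\mathbb C$ one checks that
\[
L^{a}:=t^\kappa(\partial_t-\sN)-a\sZ=t^{\kappa-1-H}(\partial_s-H-\sN-a\sZ)\,t^H .
\]
The eigenvalues of $H+\sN+a\sZ$ are the numbers $i+\sigma$ from the short chains and the roots of $\zeta(\zeta-1)\cdots(\zeta-\kappa+1)=a$. Choose $a$ so that none has real part $\lambda$.

Then $\partial_s-H-\sN-a\sZ$ has a right inverse $\mathsf K$ on $\LL$, given by extension by zero and convolution with a kernel in $e^{\lambda s}L^1(\R)$. Hence
\[
Q=t^{-H}\,\mathsf K\,t^{H+1-\kappa}:\LL\to D
\]
is a bounded right inverse of $L^a$. Since $L^a$ has a finite-dimensional kernel, $Q$ is Fredholm. For the same reason $\mathsf K$ is Fredholm from $\LL$ to $\LL^1=\{x\in\LL:\dot x\in\LL\}$.

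\emph{Step 2: only the long chains matter.} Put $\mathsf B=t^\kappa A-a\sZ$, which is bounded. Then $LQ=1-\mathsf BQ$.

As $t\to\infty$, we have $t^{-H}\to\pi_0$ and $t^{H+1-\kappa}\to\pi_1$. An $L^1$ convolution on a half-line, multiplied on either side by a bounded function tending to $0$, is compact on $L^p$, including $p=\infty$. To see this, approximate both factors by compactly supported ones, with smooth kernel, and use the Arzel\`a--Ascoli theorem. So $Q-\pi_0\mathsf K\pi_1$ is compact on $\LL$.

Recall that $1-T_1T_2$ is Fredholm if and only if $1-T_2T_1$ is. Thus $L$ is Fredholm if and only if $1-\mathsf B\pi_0\mathsf K\pi_1$ is, and hence if and only if
\[
1-\pi_1\mathsf B\pi_0\mathsf K=(\partial_s-H-\sN-t^\kappa\pi_1A\pi_0)\,\mathsf K
\]
is. The operator in parentheses, from $\LL^1$ to $\LL$, is the direct sum of its short and long parts. The short part is Fredholm by the choice of $\sigma$. The long part is $\partial_s-\mathcal A(s)$, where
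\[
\mathcal A=(H+\sN+t^\kappa\pi_1A\pi_0)\big|_{\text{long chains}} .
\]

Let $\Sigma=\{\kappa-\lambda:\lambda\text{ is in the dichotomy spectrum of }\mathcal A\}$. Fact \ref{fact:dich} and Remark \ref{rmk:onto} give the criterion in (i). For two admissible choices of $k,p,\alpha$ we may take the same $T$. The Neumann series defining $\tilde\V$ then coincide term by term, and so do $A$ and $\Sigma$. If $K=0$, then $t^\kappa A\to0$, so $\Sigma=\{1,\dots,\kappa\}$.

\emph{Step 3: proof of (iii).} The system $\dot x=\mathcal Ax$ is the first-order form of
\[
\xi^{(\kappa)}=t^{-\kappa}M(t)\xi,\qquad M(t)=t^\kappa\sN^{\kappa-1}A(t)|_W\in\operatorname{End}W .
\]
For $\varphi\in\Ran L_i$, formula \eqref{eq:top} gives
\[
\sN^{\kappa-1}\Theta^0\big(\chi'R^1(e^{z_it}\varphi)\big)=\sum_l\widehat{\chi'}(z_l-z_i)\,e^{z_lt}L_l\mathcal R^1(z_i)\varphi ,
\qquad\widehat{\chi'}(0)=1 .
\]
Use Proposition \ref{prop:red}(c) and the conjugation by $e^{t\sS}$. Up to $o(1)$, the matrix $M(t)$ is the sum of
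\[
M_\infty=\bigoplus_iL_i\mathcal R^1(z_i)|_{\Ran L_i}
\]
and finitely many terms $Ce^{\sqrt{-1}\,\omega t}$ with $C$ constant and $\omega\neq0$ real. Up to $o(1)$, each such term is the $s$-derivative of $Ce^{\sqrt{-1}\,\omega t}/(\sqrt{-1}\,\omega t)$.

So $\mathcal A=\mathcal A_\infty+\dot\Xi+o(1)$, where $\mathcal A_\infty$ is the constant matrix associated with $M_\infty$, $\Xi\to0$, and $\dot\Xi$ is bounded. The substitution $x=(1+\Xi)\tilde x$ turns $\mathcal A$ into $\mathcal A_\infty+o(1)$. The eigenvalues of $\mathcal A_\infty$ are the $\zeta$ with $\zeta(\zeta-1)\cdots(\zeta-\kappa+1)\in\operatorname{Spec}M_\infty$. Putting $\nu=\kappa-\zeta$ proves (iii).
\end{proof}

\section{Index and optimality}\label{sec:index}

\begin{proof}[\textbf{Proof of the second assertion of Theorem \ref{thm:B}(ii)}]
Here $\lambda\notin\{0,\dots,\kappa-1\}$, so we may take $a=0$ in Step 1. The norm of $Q$ on $\LL$ is bounded independently of $t_0$. For $K$ small and $t_0$ large, Proposition \ref{prop:red}(c) shows that $LQ=1-t^\kappa AQ$ is invertible. Hence $L$ is onto, and
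\[
\dim\ker L=\ind L=-\ind Q=\dim\ker L^0 .
\]
The kernel of $L^0$ consists of the polynomials $e^{t\sN}\psi$, $\psi\in\HH$, of degree less than $\lambda$. The degree of $e^{t\sN}\psi$ is $\deg\psi$. By Corollary \ref{cor:ode}, $\dim\V_1=\dim\ker L$, and Theorem \ref{thm:A} gives the formula.
\end{proof}

\begin{prop}\label{prop:sharp}\leavevmode
\begin{enumerate}
\item[(a)] In Theorem \ref{thm:B}, replace $w_1$ by $e^{-\beta n}n^{b-l}$ with $0\le l<\kappa$. Then \eqref{eq:P} is never Fredholm.
\item[(b)] Let $\kappa\ge1$ and $\omega(t)\uparrow\infty$. There is an operator $P=\partial_t^\kappa+\sqrt{-1}\,\partial_y^\kappa-V(t)$ on $S^1\times\R$, with $V=0$ for $t\le1$ and $|V|\le\omega(t)t^{-\kappa}$ for large $t$, such that \eqref{eq:P} is not Fredholm for any weights $w_1=n^{b_1}$, $w_2=n^{b_2}$ with $b_1\le b_2$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Take a long chain $c$ and a bump function $\xi_0$ supported in $(1,2)$. Put $\xi(t)=\xi_0(t/\tau)$ and $y=\sum_i\xi^{(i)}e_{c,i}$. Then $(\partial_t-\sN)y=\xi^{(\kappa)}e_{c,\kappa-1}$, so
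\[
\|(\partial_t-\sN-A)y\|_{L^p_{w_2}}\le C\tau^{l-\kappa}\|y\|_{L^p_{w_1}} .
\]
For $\tau=4^j$ these functions have disjoint supports. So the ordinary differential operator is not bounded below on any subspace of finite codimension, and is not Fredholm. Apply Corollary \ref{cor:ode} and Remark \ref{rmk:onto}.

(b) The model is elliptic. On the imaginary axis its only pole is $0$, of order $\kappa$. We may assume $\omega(t)\le t^{1/2}$. Choose a smooth $h(s)$ with bounded derivatives of each order $\ge2$, such that $h'=(-1)^jj$ on successive intervals. If these intervals are long enough, then
\[
(1+|h'(\log t)|)^\kappa=o(\omega(t)),\qquad\limsup_{s\to\infty}h(s)/s=+\infty,\qquad\liminf_{s\to\infty}h(s)/s=-\infty .
\]
Put $\phi=e^{h(\log t)}$ and $V=\phi^{(\kappa)}/\phi$ for large $t$. Then $|V|\le C(1+|h'|)^\kappa t^{-\kappa}$, and $P$ is $0$-asymptotic to the model. A cut-off of $\phi$ lies in a central space, and $|\phi|_n$ is comparable to $\phi(n)$.

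Suppose \eqref{eq:M} holds. If $\phi\in\V_1$, then $|\phi|_n\le Cn^{-b_1}$. Otherwise $(1-\Pi)\phi\ne0$, and the boundedness of $g(n_0,j)$ gives $|\phi|_j\ge cj^{-b_2}$. Both conclusions contradict the choice of $h$.
\end{proof}

\section{Application}\label{sec:app}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:app}}]
Take $k=0$ and $p=\infty$. The linear operator $P=\int_0^1D\Phi(\tau u)\,d\tau$ satisfies $Pu=0$ and $\|Rv\|_n\le C|u|_n|v|_n$. So it is $0$-asymptotic to $P^0$, with $K\le C\delta_1$.

Proposition \ref{prop:red} and the computation of $\ker L$ in Section \ref{sec:index} use only these bounds on the cylinder. Apply them with $b=\kappa+\frac12$, so that $\lambda=-\frac12$. For small $\delta_1$ we get $\ker L=0$. That is, no nonzero $\phi\in\tilde\V$ is $O(t^{-1/2})$. By Proposition \ref{prop:red}(b), $u=\phi+O(e^{-\epsilon t})$ with $\phi\in\tilde\V$. Since $u=O(t^{-\kappa})$, we conclude that $\phi=0$.

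Finally, $\partial_t^\kappa u+\sqrt{-1}\,\partial_y^\kappa u=u^2$ has the solution $u=(-1)^\kappa\frac{(2\kappa-1)!}{(\kappa-1)!}\,t^{-\kappa}$. So the exponent cannot be lowered.
\end{proof}

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:Hardy}}]
(a) H\"older's inequality gives $\|T\|\le[T]$. An Auerbach basis of $\Ran T$ gives $T=\sum_{i\le d}x_i\otimes\xi_i$, with $\|x_i\|\le1$ in $\ell^p(E'_n)$ and $\|\xi_i\|\le\|T\|$ in $\ell^{p'}(E_j^*)$. Hence
\begin{equation}\label{eq:Auerbach}
\|T_{nj}\|\le\sum_{i\le d}a_i(n)b_i(j),\qquad a_i,b_i\ge0,\qquad\|a_i\|_{\ell^p}\|b_i\|_{\ell^{p'}}\le\|T\| .
\end{equation}
This gives $[T]\le d\|T\|$.

(b) Put $M=\max_r\|T^r\|$. If $p=\infty$, then $\sum_j\|T_{nj}\|\le[T^{n-1}]\le dM$ for each $n$, and we are done.

Let $p<\infty$. Take positive sequences $f,h$ with $\|f\|_{\ell^p}=\|h\|_{\ell^{p'}}=1$. It suffices to bound
\[
I=\sum_{j<n}\|T_{nj}\|\,f_jh_n .
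\]
Put $m_j=f_j^p+h_j^{p'}$. Place consecutive intervals $I_j$ of lengths $m_j$ on the line, with midpoints $x_j$. Their total length is $2$. Since $\sum_{j\le r<n}(x_{r+1}-x_r)=x_n-x_j$, where the sum is over $r$, we have
\[
I\le\sum_r(x_{r+1}-x_r)\,I^{(r)},\qquad I^{(r)}=\sum_{j\le r<n}\|T_{nj}\|\,\frac{m_j^{1/p}m_n^{1/p'}}{x_n-x_j}.
\]

Fix $r$, and let $a,b$ be one of the pairs in \eqref{eq:Auerbach} for $T^r$. Define
\[
\tilde a=\sum_{n>r}a(n)m_n^{-1/p}1_{I_n},\qquad\tilde b=\sum_{j\le r}b(j)m_j^{-1/p'}1_{I_j}.
\]
Then $\|\tilde a\|_{L^p}=\|a\|_{\ell^p}$ and $\|\tilde b\|_{L^{p'}}=\|b\|_{\ell^{p'}}$. These functions are supported on opposite sides of the common endpoint of $I_r$ and $I_{r+1}$. By convexity, the mean of $1/(x-x')$ over $I_n\times I_j$ is at least $1/(x_n-x_j)$. Hilbert's inequality \cite[Theorem 316]{HLP} therefore gives
\[
\sum_{j\le r<n}a(n)b(j)\frac{m_j^{1/p}m_n^{1/p'}}{x_n-x_j}
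\le\iint\frac{\tilde a(x)\tilde b(x')}{x-x'}\,dx\,dx'
\le\frac{\pi}{\sin(\pi/p)}\|a\|_{\ell^p}\|b\|_{\ell^{p'}} .
\]
Summing over the $d$ pairs, $I^{(r)}\le\pi dM/\sin(\pi/p)$. Since $\sum_r(x_{r+1}-x_r)\le2$, the lemma follows.
\end{proof}

\begin{proof}[\textbf{Details for Remark \ref{rmk:W}}]
Let $P^0$ be one of Wang's models, and let $\beta$ be indicial but not super-indicial. Then $\kappa=1$, and $\HH$ is $e^{\beta t}$ times an eigenspace of $B$. Split $u=u^\parallel+u^\perp$ along this eigenspace.

On $u^\perp$ the model is invertible at the weight $\beta$. On $u^\parallel$ it is $\partial_t-\beta$, multiplied in the second-order case by the invertible factor $\partial_t-(a_1-\beta)$. So for $u\in\X_{w_1}$, the condition $P^0u\in\Y_{w_2}$ means that $u^\perp\in\X_{w_2}$ and that $(\partial_t-\beta)u^\parallel$ has $k+m-1$ derivatives controlled with weight $w_2$. This is Wang's domain with $\gamma=b$. His asymptotic condition, with constant $\delta$, gives $\|Ru\|_n\le C\delta|u|_n$ and $K\le C\delta$.

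For general $\gamma$, his spaces put the weight $t^\gamma$ on $u^\perp$ and $f^\perp$. Consider the end $S^1\times[1,\infty)$, with $\beta=0$ and
\[
P=\partial_t+\sqrt{-1}\,\partial_y+\delta e^{-\sqrt{-1}\,y}\partial_y+\delta t^{-1}e^{\sqrt{-1}\,y}.
\]
For small $\delta>0$ it satisfies his asymptotic condition. If $u=h(t)$, then $(Pu)^\perp=\delta t^{-1}he^{\sqrt{-1}\,y}$, so boundedness requires $\gamma\le b$. If $u=h(t)e^{\sqrt{-1}\,y}$, then $(Pu)^\parallel=\sqrt{-1}\,\delta h$, so boundedness requires $\gamma\ge b$.
\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{AS} D. Adams, L. Simon. \emph{Rates of asymptotic convergence near isolated singularities of geometric extrema}. Indiana Univ. Math. J. 37 (1988), 225--254.
\bibitem{Cop} W. A. Coppel. \emph{Dichotomies in Stability Theory}. Lecture Notes in Math. 629, Springer, 1978.
\bibitem{Gl} K. Glover. \emph{All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds}. Internat. J. Control 39 (1984), 1115--1193.
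\bibitem{HLP} G. H. Hardy, J. E. Littlewood, G. P\'olya. \emph{Inequalities}. Second edition, Cambridge, 1952.
\bibitem{JSW} G. Jaramillo, A. Scheel, Q. Wu. \emph{The effect of impurities on striped phases}. arXiv:1604.07786.
\bibitem{KR} P. E. Kloeden, M. Rasmussen. \emph{Nonautonomous Dynamical Systems}. Amer. Math. Soc., 2011.
\bibitem{Kon} V. A. Kondrat'ev. \emph{Boundary value problems for elliptic equations in domains with conical or angular points}. Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.
\bibitem{KM} V. Kozlov, V. Maz'ya. \emph{Differential Equations with Operator Coefficients}. Springer, 1999.
\bibitem{LM} R. B. Lockhart, R. C. McOwen. \emph{Elliptic differential operators on noncompact manifolds}. Ann. Scuola Norm. Sup. Pisa 12 (1985), 409--447.
\bibitem{MS} J. L. Massera, J. J. Sch\"affer. \emph{Linear Differential Equations and Function Spaces}. Academic Press, 1966.
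\bibitem{MP} V. G. Maz'ya, B. A. Plamenevskii. \emph{Estimates in $L_p$ and in H\"older classes and the Miranda--Agmon maximum principle for solutions of elliptic boundary value problems in domains with singular points on the boundary}. Math. Nachr. 81 (1978), 25--82.
\bibitem{Mi} A. Mielke. \emph{A reduction principle for nonautonomous systems in infinite-dimensional spaces}. J. Differential Equations 65 (1986), 68--88.
\bibitem{Mu} B. Muckenhoupt. \emph{Hardy's inequality with weights}. Studia Math. 44 (1972), 31--38.
\bibitem{Pal} K. J. Palmer. \emph{Exponential dichotomies and Fredholm operators}. Proc. Amer. Math. Soc. 104 (1988), 149--156.
\bibitem{Ry} V. S. Rychkov. \emph{Splitting of Volterra integral operators with degenerate kernels}. Proc. Steklov Inst. Math. 214 (1996), 260--278. arXiv:2006.07574.
\bibitem{SS} R. J. Sacker, G. R. Sell. \emph{A spectral theory for linear differential systems}. J. Differential Equations 27 (1978), 320--358.
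\bibitem{W} Y. Wang. \emph{An elliptic theory of indicial weights and applications to non-linear geometry problems}. arXiv:1702.05864.
\end{thebibliography}
\end{document}
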